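\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\J}{\langle \varphi[E]\rangle_{\lambda}}
\DeclareMathOperator*{\colim}{colim}

\title{Every theory eventually has a rigid site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
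We give a short proof of the theorem of Esp\'indola and Kanalas that the classifying $\lambda$-topos of a $\kappa$-site $(\C,E)$ is a presheaf topos. Assuming only $\kappa\vartriangleleft\lambda$ and $|\C|,|E|<\lambda$, we show: 1) A sieve of the defining site covers iff it contains every map to a model of size $<\lambda$. 2) Consequently the topos is $\Set^{Mod(\C)_{<\lambda}}$. No completeness theorem is needed, and the hypothesis $\lambda^{<\lambda}=\lambda$ disappears.
\end{abstract}

\tableofcontents

\section{Introduction}

A theory in the geometric fragment of $L_{\infty\kappa}$ can be presented as a $\kappa$-site: a category $\C$ with $<\kappa$-limits and a set $E$ of families which the models have to make jointly surjective. For a larger regular cardinal $\lambda$ the same axioms can be read in $L_{\infty\lambda}$, and then two toposes present themselves:
\begin{itemize}
\item[1)] The syntactic one: complete $\C$ freely under $<\lambda$-limits, close $E$ under pullbacks and under transfinite composition along trees with branches of length $<\lambda$, and take sheaves. This is the classifying $\lambda$-topos.
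\item[2)] The semantic one: $\Set^{Mod(\C)_{<\lambda}}$, the functors on the category of models of size $<\lambda$.
\end{itemize}

The main theorem of Esp\'indola and Kanalas \cite[Theorem 5.5]{EK} says that the two agree when $\kappa\vartriangleleft\lambda=\lambda^{<\lambda}$ and $|\C|,|E|<\lambda$. ZFC does not guarantee that such a $\lambda$ exists, and \cite[Remark 5.7]{EK} leaves open whether ZFC alone makes every theory eventually of presheaf type. We prove the same conclusion without assuming $\lambda^{<\lambda}=\lambda$, which also settles that question.

Earlier forms of the theorem are due to Esp\'indola, see \cite[Theorem 2.1]{pres} and \cite[Theorem 4.1]{cat}. (In those papers cardinal arithmetic is removed afterwards from particular applications, mostly by forcing.) The proofs in \cite{pres} and \cite{EK} follow a common plan. A completeness theorem (\cite{deligne}, \cite[Theorem 5.4]{EK}) provides enough $\lambda$-points, a L\"owenheim--Skolem theorem reduces these to the models of size $<\lambda$, and then the points are used to verify that a comparison functor is an equivalence.

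Our proof replaces all three steps by one observation about the site. Start from a $\kappa$-lex functor of size $<\lambda$. As long as it is not a model, pick \emph{any} instance of an axiom that fails and repair it, branching over the possible repairs. By Fodor's lemma no branch of this process reaches length $\lambda$. So the models cover every object of the site. Since a model has no non-trivial covers, the classical comparison lemma finishes the proof.

The tools are borrowed. Trees of ``tasks'' come from the completeness proofs in \cite{deligne} and \cite[Section 2]{EK}, and they are a form of the small object argument for cones, for which see \cite[Appendix B]{JPV}. Pressing down is a standard way to show that a transfinite construction stops. A topology in which every object is covered by objects without non-trivial covers is called rigid \cite[Definition C2.2.18]{elephant}, and rigidity is a familiar route to presheaf type in finitary geometric logic, see \cite[Section 6.4.1]{caramello} and \cite[Section 4.2]{hutzler}. Our contribution is to notice that the trees stop before $\lambda$, so that this route is available here.

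The paper is arranged as follows. Section 2 recalls the site of the classifying $\lambda$-topos. Section 3 contains the tree argument and determines the covering sieves (Proposition \ref{sieves}). Section 4 deduces the main result (Theorem \ref{main}) and its ZFC form (Corollary \ref{zfc}). From \cite{EK} the proof takes definitions only. The other abstract-level result of \cite{EK}, the completeness theorem for arbitrary $\lambda$-separable $\lambda$-toposes, is neither used nor reproved.

\section{The classifying site}

In this section we fix the notation and describe the site which appears in the main theorem.

\begin{remark}
Throughout, $\kappa$ and $\lambda$ are infinite regular cardinals. ``$\kappa$-lex'' means having, resp.\ preserving, limits of size $<\kappa$. We write $|\C|$ for the number of arrows of $\C$, $h_x$ for $\C(x,-)$, and $\int P$ for the category of elements of $P:\C\to\Set$. On any site $y$ is the Yoneda embedding and $a$ is sheafification. Essentially small categories are treated as small.
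\end{remark}

\begin{definition}
$\kappa\vartriangleleft\lambda$ means that $\kappa<\lambda$ and that for every set $X$ of size $<\lambda$ the poset $\mathcal{P}_\kappa(X)$ of subsets of size $<\kappa$ has a cofinal subset of size $<\lambda$.

A \emph{$\kappa$-site} $(\C,E)$ consists of a small $\kappa$-lex category $\C$ and a set $E$ of families $(f_i:u_i\to x)_{i\in I}$, one of which is $id:1\to 1$. Empty families are allowed. A \emph{model} is a $\kappa$-lex functor $\C\to\Set$ sending each $E$-family to a jointly surjective one.
\end{definition}

For Sections 2 and 3 we fix $\kappa\vartriangleleft\lambda$ and a $\kappa$-site with $|\C|,|E|<\lambda$. Consider the full subcategories of $\Set^{\C}$
\[
\M=Mod(\C)_{<\lambda}\quad\subseteq\quad \K=\mathbf{Lex}_\kappa(\C,\Set)_{<\lambda}\quad\subseteq\quad \Lc=\mathbf{Lex}_\kappa(\C,\Set),
\]
formed by the models, resp.\ the $\kappa$-lex functors, where the subscript asks that all values have cardinality $<\lambda$. Put $\Ct=\K^{op}$ and let $\varphi:\C\to\Ct$ be $x\mapsto h_x$.

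We need three standard facts about $\Lc$, see \cite[Section 1.C]{AR}. It is reflective in $\Set^{\C}$, hence cocomplete. Its $\kappa$-filtered colimits are pointwise. Finally, $x\mapsto h_x$ turns $<\kappa$-limits of $\C$ into colimits of $\Lc$ (by the Yoneda lemma). The next lemma, which is also well known, says that $\Ct$ is $\lambda$-lex.

\begin{lemma}\label{closed}
$\K$ is closed in $\Lc$ under colimits of size $<\lambda$.
\end{lemma}

\begin{proof}
Such a colimit is the reflection $rP$ of the pointwise colimit $P$. The values of $P$ have size $<\lambda$, so $|\int P|<\lambda$. Now $P$ is the colimit of a diagram $D$ of representables indexed by $(\int P)^{op}$, and $rP$ is the colimit of $D$ in $\Lc$. Since $\kappa\vartriangleleft\lambda$, the subgraphs of size $<\kappa$ of the index category have a cofinal set $Q$ with $|Q|<\lambda$. This $Q$ is $\kappa$-directed, and in $\Lc$ we have
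\[
rP\cong\colim_{q\in Q}\ \colim D|_q .
\]
The inner colimits are representable and the outer one is pointwise. Hence each value of $rP$ is a quotient of a sum of $<\lambda$ sets of size $<\lambda$.
\end{proof}

Next comes the topology on $\Ct$. We draw all arrows in $\K$, so pullbacks become pushouts, cotrees become trees, and a sieve on $A$ is a set of arrows out of $A$ closed under post-composition.

\begin{definition}
A \emph{task} of $A\in\K$ is a pair $t=(e,s)$, where $e=(f_i:u_i\to x)_{i\in I}$ is in $E$ and $s\in A(x)$. It is \emph{solved} if $s$ lies in the image of some $A(f_i)$. A map $g:A\to B$ sends $t$ to the task $g(t)=(e,g_x(s))$ of $B$. The \emph{family of $t$} is $(A\to A_{t,i})_{i\in I}$, given by the pushouts
\[
\begin{tikzcd}
h_x \arrow[r,"-\circ f_i"] \arrow[d,"s"'] & h_{u_i} \arrow[d] \\
A \arrow[r] & A_{t,i}
\end{tikzcd}
\]
in $\K$. Read in $\Ct$, the families of tasks are exactly the pullbacks of the $\varphi[E]$-families.
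\end{definition}

Each $A\in\K$ has $<\lambda$ tasks, and $A$ is a model iff all of them are solved. Maps send solved tasks to solved tasks. Moreover, by the Yoneda lemma and the universal property of the pushout, for any $g:A\to B$ in $\K$:
\begin{equation}\label{star}
g \text{ factors through some } A\to A_{t,i}\quad\Longleftrightarrow\quad g(t)\text{ is solved.}\tag{$*$}
\end{equation}

\begin{definition}\label{tree}
A \emph{tree on $A$} is a diagram $v\mapsto A_v$ in $\K$, indexed by a rooted tree and taking the value $A$ at the root, such that:
\begin{itemize}
\item[i)] each vertex $v$ is either marked as a \emph{leaf} and has no successors, or carries a task $t_v$ of $A_v$, in which case the arrows to its immediate successors form the family of $t_v$;
\item[ii)] each downward closed chain of limit length $<\lambda$ has exactly one vertex immediately above it, and the object there is the colimit of the chain;
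\item[iii)] there is no chain of length $\lambda$.
\end{itemize}
The \emph{composite} of the tree is the family $(A\to A_v)_{v\text{ a leaf}}$. (A vertex whose task has an empty family is not a leaf, so it contributes no arrow.) We write $\J$ for the collection of these composites. A sieve is \emph{covering} if it contains one of them.
\end{definition}

\begin{remark}
This is \cite[Definition 3.8]{EK} for $(\Ct,\varphi[E])$, with the arrows reversed and with the composite of each branch recorded as a leaf. The \emph{classifying $\lambda$-topos} of $(\C,E)$ is $Sh(\Ct,\J)$. Its name comes from a universal property (\cite[Theorem 3.15 and Remark 4.8]{EK}) which holds under our assumptions and plays no role below.
\end{remark}

\section{The models cover every object}

We compare trees with models in both directions. First, a map to a model can be extended along some branch of any tree.

\begin{lemma}\label{lift}
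Every map $g:A\to M$ with $M\in\M$ factors through a member of the composite of any given tree on $A$.
\end{lemma}

\begin{proof}
Starting from the root and $g_0=g$, we recursively choose a chain of vertices $v_\alpha$ and compatible maps $g_\alpha:A_{v_\alpha}\to M$. If $v_\alpha$ is not a leaf then $g_\alpha(t_{v_\alpha})$ is solved, as $M$ is a model. So by \eqref{star} $g_\alpha$ extends to an immediate successor of $v_\alpha$. At limit stages use the colimit in ii). By iii) the recursion stops before $\lambda$, and it can stop only at a leaf.
\end{proof}

For the other direction recall Fodor's lemma \cite[Theorem 8.7]{jech}: if $S$ is a stationary set of non-zero ordinals in an uncountable regular cardinal $\lambda$, and $\alpha(\delta)<\delta$ for all $\delta\in S$, then $\alpha$ is constant on a stationary subset of $S$, in particular on a set of size $\lambda$. We apply it to $S=\{\delta<\lambda: cf(\delta)=\kappa\}$. This set is stationary because $\kappa<\lambda$: it contains the $\kappa^{\text{th}}$ element of every closed unbounded set.

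\begin{lemma}\label{cover}
On every $A\in\K$ there is a tree whose leaves are all models.
\end{lemma}

\begin{proof}
Build the levels below $\lambda$ by recursion, with $A$ at the root. If $A_v$ is a model, mark $v$ as a leaf. Otherwise choose any unsolved task $t_v$ of $A_v$ and attach its family. At limit levels take colimits, which stay in $\K$ by Lemma \ref{closed}. Conditions i) and ii) hold by construction, so only iii) needs proof.

Suppose there is a branch $(A_\alpha)_{\alpha<\lambda}$, with connecting maps $g_{\alpha,\beta}$ and chosen tasks $t_\alpha$. Each $t_\alpha$ is unsolved, while $g_{\alpha,\beta}(t_\alpha)$ is solved for all $\beta>\alpha$ by \eqref{star}. If $cf(\delta)=\kappa$ then $A_\delta=\colim_{\alpha<\delta}A_\alpha$ is a $\kappa$-filtered colimit, hence pointwise. Therefore $t_\delta$ is the image of a task of $A_{\alpha(\delta)}$ for some $\alpha(\delta)<\delta$.

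By Fodor's lemma a single $\alpha$ serves for $\lambda$ many $\delta$. But $A_\alpha$ has $<\lambda$ tasks, so there are $\alpha<\delta<\delta'$ such that $t_\delta$ and $t_{\delta'}$ are images of the same task of $A_\alpha$. Then $t_{\delta'}=g_{\delta,\delta'}(t_\delta)$ is solved, a contradiction.
\end{proof}

Together the two lemmas determine the topology:

\begin{proposition}\label{sieves}
A sieve on $A\in\K$ is covering iff it contains every map $A\to M$ with $M\in\M$.
\end{proposition}

\begin{proof}
$\Rightarrow$ is Lemma \ref{lift}. For $\Leftarrow$, such a sieve contains the composite of the tree of Lemma \ref{cover}.
\end{proof}

The axioms of a Grothendieck topology are immediate from this description.

\section{Rigid $\Rightarrow$ presheaf type}

It remains to apply the classical comparison lemma, which we quote from \cite[Theorem C2.2.3]{elephant} in the case of a full subcategory.

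\begin{lemma}\label{comparison}
Let $J$ be a Grothendieck topology on a small category $\D$. Let $\D_0$ be a full subcategory such that the arrows with domain in $\D_0$ generate a covering sieve on every object of $\D$. Then restriction is an equivalence $Sh(\D,J)\to Sh(\D_0,J_0)$, where $J_0$ consists of the restrictions to $\D_0$ of the $J$-covering sieves on objects of $\D_0$.
\end{lemma}

Write $ev:\C\to\Set^{\M}$ for the evaluation functor, $ev_x(M)=M(x)$.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item $\aleph_0\leq\kappa=cf(\kappa)\vartriangleleft\lambda=cf(\lambda)$,
\item $(\C,E)$ is a $\kappa$-site with $|\C|,|E|<\lambda$.
\end{itemize}
Then both triangles of
\[
\begin{tikzcd}[column sep=9em,row sep=3em]
\C \arrow[r,"ev"] \arrow[d,"\varphi"'] & \Set^{Mod(\C)_{<\lambda}} \\
\Ct \arrow[ur,"Ran_\varphi(ev)" description] \arrow[d,"ay"'] & \\
Sh(\Ct,\J) \arrow[uur,"Lan_{ay}Ran_\varphi(ev)"'] &
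\end{tikzcd}
\]
commute up to isomorphism, and $Lan_{ay}Ran_\varphi(ev)$ is an equivalence. It is isomorphic to the functor $R$ which restricts a sheaf $\K\to\Set$ to $\M=Mod(\C)_{<\lambda}$.
\end{theorem}

\begin{proof}
By Proposition \ref{sieves}, Lemma \ref{comparison} applies to $\M^{op}\subseteq\Ct$. By the same proposition a covering sieve on $M\in\M$ contains $id_M$, so it is maximal. Hence the induced topology on $\M^{op}$ is trivial, and $R:Sh(\Ct,\J)\to\Set^{\M}$ is an equivalence.

We now identify $R$. Since only the maximal sieve covers $M\in\M$, the $+$-construction (see \cite[Section III.5]{MM}) does not change the value of a presheaf at $M$, and so neither does $a$. Thus, naturally in $A\in\Ct$ and $M\in\M$,
\[
R(ayA)(M)\ \cong\ \K(A,M)\ \cong\ \lim_{(x,s)\in\int A}M(x)\ \cong\ Ran_\varphi(ev)(A)(M).
\]
The second isomorphism comes from writing $A$ as a colimit of representables. The third is the pointwise formula for the right Kan extension, as $A\downarrow\varphi$ is $\int A$. So $R\circ ay\cong Ran_\varphi(ev)$. Taking $A=h_x$ gives $Ran_\varphi(ev)\circ\varphi\cong ev$.

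Finally, every sheaf $F$ is the canonical colimit of the sheaves $ayA$ over $ay\downarrow F$, and the equivalence $R$ preserves this colimit. This is the pointwise formula for the left Kan extension, so $R\cong Lan_{ay}(R\circ ay)\cong Lan_{ay}Ran_\varphi(ev)$.
\end{proof}

\begin{remark}
Theorem \ref{main} is \cite[Theorem 5.5]{EK} with the hypothesis $2^{<\lambda}=\lambda$ deleted. That hypothesis served to bound all Hom-sets of $\Ct$ by $\lambda$, so that the completeness theorem could be applied. Lemma \ref{cover} counts only maps out of the functors $h_x$, and there are $<\lambda$ of these into any $A\in\K$.
\end{remark}

Two consequences follow at once. The first answers the question in \cite[Remark 5.7]{EK}.

\begin{corollary}[ZFC]\label{zfc}
For every $\kappa$-site $(\C,E)$ there are arbitrarily large regular cardinals $\lambda$ such that its classifying $\lambda$-topos is equivalent to $\Set^{Mod(\C)_{<\lambda}}$. If $\kappa=\aleph_0$, this holds for every uncountable regular $\lambda>|\C|,|E|$.
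\end{corollary}

\begin{proof}
Take any $\mu\geq\kappa,|\C|,|E|$ and put $\lambda=(2^\mu)^+$. If $|X|<\lambda$ then $|\mathcal{P}_\kappa(X)|\leq(2^\mu)^\kappa=2^\mu$, so $\kappa\vartriangleleft\lambda$ and Theorem \ref{main} applies. For the second claim, $\aleph_0\vartriangleleft\lambda$ for every uncountable regular $\lambda$, since an infinite set $X$ has $|X|$ finite subsets.
\end{proof}

The second is the existence of enough points, from which the earlier proofs started.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the functors $F\mapsto F(M)$ for $M\in Mod(\C)_{<\lambda}$ are jointly conservative on $Sh(\Ct,\J)$ and preserve all limits and colimits. In particular this topos has enough $\lambda$-points.
\end{corollary}

\begin{proof}
They are the composites of the equivalence $R$ with the evaluations $\Set^{\M}\to\Set$.
\end{proof}

\begin{thebibliography}{Esp19b}

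\bibitem[AR94]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem[Car14]{caramello} O.~Caramello, \emph{Extensions of flat functors and theories of presheaf type}, arXiv:1404.4610.

\bibitem[EK25]{EK} C.~Esp\'indola and K.~Kanalas, \emph{Every theory is eventually of presheaf type}, Theory Appl. Categ. 44 (2025), No.~12; arXiv:2312.12356.

\bibitem[Esp19a]{pres} C.~Esp\'indola, \emph{Preservation theorems for strong first-order logics}, arXiv:1906.09173.

\bibitem[Esp19b]{cat} C.~Esp\'indola, \emph{A proof of Shelah's eventual categoricity conjecture and an extension to accessible categories with directed colimits}, arXiv:1906.09169.

\bibitem[Esp20]{deligne} C.~Esp\'indola, \emph{Infinitary generalizations of Deligne's completeness theorem}, J. Symb. Log. 85 (2020), 1147--1162.

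\bibitem[Hut22]{hutzler} M.~Hutzler, \emph{Syntactic presentations for glued toposes and for crystalline toposes}, arXiv:2206.11244.

\bibitem[Jec03]{jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[Joh02]{elephant} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem[JPV22]{JPV} J.~Jurka, T.~Perutka and L.~Vok\v{r}\'inek, \emph{Constructing generalized schemes using cone injectivity}, arXiv:2201.03516.

\bibitem[MM92]{MM} S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\end{thebibliography}

\end{document}
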